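# Invariance of the twisted quandle cocycle state sum by one degree count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter, Elhamdadi and Saito showed that the state sum of a twisted quandle cocycle is an invariant of links, of links on surfaces, and of knotted surfaces. We prove all three statements at once. A Reidemeister or Roseman move changes the weight of a colouring by an integer times one twisted value of the coboundary, and the integer is a mapping degree. No orientation cases, generating sets of moves or movie computations are needed.

## 1. Known proofs and what is new

The main theorem of [CES] is that the twisted state sum is well defined. It is stated for classical links (Theorem 7.2), for links on compact oriented surfaces (Theorem 7.4), and for knotted surfaces (Theorem 7.12, with a later remark on diagrams in 3-manifolds). The proofs known to me are the following.

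- **Checking moves.** [CES] checks the first Reidemeister move, typical second moves and one third move, and cites a reduction of the other third moves to these. For knotted surfaces it says only that one checks the Roseman moves. The untwisted check is in [CJKLS, §§4–5]. There one tetrahedral move is computed from two movies, and its variants need further arguments, chiefly a four-dimensional form of a trick of Turaev. The bijection between colourings is a separate matter, checked case by case in [L].
- **Generating sets.** For classical links, one can use Polyak's theorem [P] that four of the sixteen oriented Reidemeister moves generate the rest. The case analysis then lies in the proof of that theorem.
- **Shadows.** Kamada, Lebed and Tanaka [KLT] identify the twisted invariant with a shadow cocycle invariant, and quote the invariance theorem for the latter.
- **All dimensions.** Przytycki and Rosicki [PR] treat codimension-two knots in every dimension, including the twisted case. They use the fundamental quandle and an analysis of Roseman's higher-dimensional moves.

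**What is new** is the proof. It has two ingredients.

1. Peeling off the top layer of a move gives one formula for all its colourings. This gives the bijection of colourings and disposes of kinks and branch points.
2. In every other move that involves a crossing, equations for the layers define a map to a sphere. The crossings are the preimages of the points $\pm e_i$, and these points index the terms of the cocycle condition. So every term occurs with the same multiplicity, the degree of the map.

We never determine the sign of any particular crossing, and we never derive one move from another. For planar links alone, the direct check is also short once a generating set is granted. The present argument removes that input and proves the knotted-surface theorem in the same lines.

The idea of viewing a coloured diagram as a pullback of the coloured mid-planes of a cube comes from the rack space of Fenn, Rourke and Sanderson [FRS]. In the untwisted case it is known that a third or tetrahedral move changes the weight by $\pm$ a value of the coboundary [CESS], [KOT, §3]. I have not seen the degree argument elsewhere.

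## 2. The theorem

A *quandle* is a set $X$ with an operation $*$ such that $x*x=x$ and every map $x\mapsto x*y$ is an automorphism of $(X,*)$. Write $x*^m y$ for the $m$-th power of this map applied to $x$, where $m\in\mathbb Z$.

Fix a finite quandle $X$, a $\mathbb Z[T^{\pm1}]$-module $A$, and $n\in\{2,3\}$. For $x\in X^{n+1}$ and $\phi\colon X^n\to A$, put

$$\partial_i^0x=(x_1,\dots,x_{i-1},x_{i+1},\dots,x_{n+1}),$$

$$\partial_i^1x=(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_{n+1}),$$

$$\delta\phi(x)=\sum_{i=1}^{n+1}(-1)^i\bigl(T\phi(\partial_i^0x)-\phi(\partial_i^1x)\bigr).$$

Call $\phi$ *normalized* if it vanishes whenever two consecutive arguments are equal. A *twisted $n$-cocycle* is a normalized $\phi$ with $\delta\phi=0$.

Let $M$ be $\mathbb R^n$ or a compact connected oriented $n$-manifold. Let $D$ be an oriented link diagram ($n=2$) or knotted-surface diagram ($n=3$) in $M$, with its usual normals. We say "sheet" also for a strand. Fix $p\ge0$ such that $T^p=1$ on $A$. The choice $p=0$, with $\mathbb Z/0=\mathbb Z$, is always allowed.

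- A *colouring* $C$ labels the pieces of the broken diagram by elements of $X$. On passing under a sheet of colour $y$ in the direction of that sheet's normal, the colour $x$ becomes $x*y$.
- An *(Alexander) numbering* $L$ labels the regions by elements of $\mathbb Z/p$. It increases by $1$ across each sheet in the normal direction.
- A *crossing* $\tau$ is a point where $n$ sheets meet. Its *source region* is the adjacent quadrant or octant from which all $n$ normals point. Let $L(\tau)$ be the number of that region. Let $C(\tau)\in X^n$ list the colours bordering it, from bottom to top.
- The sign $\epsilon(\tau)$ is $+1$ if the normals, listed from top to bottom, give the orientation of $M$. Otherwise it is $-1$.

The *weight* and the *state sum* are

$$W(D,L,C)=\sum_\tau\epsilon(\tau)\,T^{-L(\tau)}\phi(C(\tau))\in A,\qquad \Phi(D,L)=\sum_C\,[W(D,L,C)]\in\mathbb Z[A].$$

These are the definitions of [CES], written additively. The element $T$ acts on $\mathbb Z[A]$ by $[a]\mapsto[Ta]$.

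**Theorem** [CES]. *Let $\phi$ be a twisted $n$-cocycle.*

**(a)** *Let $M=\mathbb R^n$ and $p=0$, and let $L$ vanish on the unbounded region. Then $\Phi$ is an isotopy invariant of oriented links in $\mathbb R^3$ ($n=2$), or of closed oriented surfaces in $\mathbb R^4$ ($n=3$).*

**(b)** *Let $M$ be compact, and put $\Phi=0$ if $D$ has no numbering. Then, up to the action of a power of $T$, $\Phi$ is independent of $L$ and invariant under Reidemeister moves ($n=2$) or Roseman moves ($n=3$).*

## 3. Two standard inputs

Neither input involves quandles.

**The moves.** Diagrams of isotopic links in $\mathbb R^3$ are related by isotopies of the plane and the three Reidemeister moves [Re]. Diagrams of isotopic surfaces in $\mathbb R^4$ are related by isotopies of $\mathbb R^3$ and the seven Roseman moves [Ro]. All orientations and all admissible over/under information are allowed. Pictures of the Roseman moves, with the names used below, are in [KOT, §1].

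A move replaces $D$ by $D'$ in the interior of a ball $B$. The sphere $\partial B$ is transverse to the diagrams and contains no crossing or branch point. Inside $B$, the diagram $D$ is the union of the images $S_1,\dots,S_k$ of $k$ discs of dimension $n-1$, which we call *layers*. Likewise $D'$ has layers $S_i'$, and $S_i'=S_i$ near $\partial B$.

| $n$ | Move | $k$ |
|---|---|---|
| 2 | Reidemeister I, II, III | 1, 2, 3 respectively |
| 3 | creation of two branch points (B1, B2) | 1 |
| 3 | bubble, saddle, branch point through a sheet (D1, D2, BT) | 2 |
| 3 | creation of two triple points (T1) | 3 |
| 3 | tetrahedral move (T2) | 4 |

We use only three features of this list. None depends on orientations.

**(M1)** We have $k\le n+1$, and the layers can be indexed by height. That is, for $i<j$, layer $j$ passes over layer $i$ wherever they meet, both before and after the move.

**(M2)** If $k\ge n$, every layer is embedded.

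**(M3)** Each layer, taken alone as a diagram, is broken into at most two pieces.

The height order in (M1) exists because a move takes place near one vertical line, which meets the knot at $k$ distinct heights. For (M2) and (M3), the non-embedded layers are as follows. The kink in Reidemeister I and the kink $\times$ interval in B2 have two pieces. The discs with branch points in B1, B2 and BT are only slit, and remain in one piece.

**Degree.** If a point has finite preimage under a continuous map $g$ between oriented $n$-spheres, then the local degrees at its preimages sum to $\deg g$ [H, Proposition 2.30]. Where $g$ is smooth with nonzero Jacobian, the local degree is the sign of the Jacobian.

## 4. The proof

**Proposition.** *Let $D$ and $D'$ differ by one move in $B$. There are bijections $C\mapsto C'$ of colourings and $L\mapsto L'$ of numberings that change nothing outside $B$. For each $L$ and $C$, there are $d\in\mathbb Z$, $\ell\in\mathbb Z/p$ and $x\in X^{n+1}$ such that every normalized $\phi$ satisfies*

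$$W(D,L,C)-W(D',L',C')=d\;T^{-\ell-1}\,\delta\phi(x).\tag{1}$$

*Proof.* **Step 1: colours and numbers.** Let $v_i$ be an integer Alexander numbering of the single layer $S_i$ in $B$. It exists because $B$ is simply connected, and it is unique up to an additive constant. The numberings of $D\cap B$ are exactly

$$L=\ell+v_1+\dots+v_k,\qquad \ell\in\mathbb Z/p.\tag{2}$$

We claim that the colourings of $D\cap B$ correspond bijectively to the tuples $(x_1,\dots,x_k)\in X^k$, the colour at an ordinary point $q\in S_i$ being

$$C(q)=\bigl(\cdots(x_i*^{v_{i+1}(q)}x_{i+1})\cdots\bigr)*^{v_k(q)}x_k.\tag{3}$$

First, the colourings of a single layer are exactly the constant ones. Indeed, by (M3) it has at most two pieces. If it has two, their colours $a,c$ satisfy $a*b=c$ with $b\in\{a,c\}$. Either $c=a*a$ or $a*c=c*c$, and both give $a=c$.

By (M1), the top layer therefore has a constant colour $x_k$. On the lower layers, replace $C(q)$ by $C(q)*^{-v_k(q)}x_k$. The colouring rule for passing under $S_k$ says exactly that the new colour does not change there. The rules among the lower layers are unaffected, because locally we have applied an automorphism of $X$. So a colouring of $S_1\cup\dots\cup S_k$ is the same as an element $x_k$ together with a colouring of $S_1\cup\dots\cup S_{k-1}$. Induction proves the claim.

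The same formulas hold for $D'$. Since $\partial B$ is connected, we may take $v_i'=v_i$ near $\partial B$. Then (2) and (3), with the same $\ell$ and the same $x_i$, give the same labels near $\partial B$ for both diagrams. Keeping these parameters and all labels outside $B$ defines the two bijections. Crossings outside $B$ cancel in the left side of (1).

**Step 2: the case $k<n$.** At a crossing in $B$, the $n$ sheets belong to fewer than $n$ layers. By (M1), two sheets that are consecutive in height belong to the same layer $S_i$. Their colours bordering the source region are both given by (3), with the $v_j$ for $j>i$ evaluated on that region. These colours are equal, so $\phi$ vanishes at the crossing. The same holds for $D'$, and (1) holds with $d=0$.

**Step 3: the case $k\ge n$.** By (M2), each $S_i$ is embedded and cuts $B$ into two sides. Write it as the regular zero set of a smooth function $f_i\colon B\to\mathbb R$ that increases in the normal direction. Choose $f_i'$ likewise for $S_i'$. By a partition of unity we may assume $f_i'=f_i$ near $\partial B$.

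In Step 1, take $v_i=0$ where $f_i<0$ and $v_i=1$ where $f_i>0$. If $k=n$, add an empty top layer, with $f_{n+1}=f'_{n+1}=-1$ and $x_{n+1}$ arbitrary. This changes neither (2) nor (3).

No point lies on $n+1$ layers, so $f=(f_1,\dots,f_{n+1})$ and $f'$ never vanish. Orient $B$ opposite to $M$. Reversing a list of two or three vectors is an odd permutation, so $\epsilon$ is now the sign of the normals listed from bottom to top. Glue $f/|f|$ on $B$ to $f'/|f'|$ on an oppositely oriented copy of $B$. This gives a continuous map of spheres

$$g\colon B\cup_{\partial B}(-B)\longrightarrow S^n.$$

Put $d=\deg g$.

A crossing is a point where all coordinates of $f$ (or of $f'$) but one vanish. Thus the crossings of the two diagrams in $B$ are exactly the preimages under $g$ of $\pm e_1,\dots,\pm e_{n+1}$, where the $e_i$ are the standard basis vectors.

Let $\tau$ be a crossing of $D$ over $\pm e_i$. On its source region, $v_j=0$ for all $j\ne i$, while $v_i$ is $0$ over $-e_i$ and $1$ over $+e_i$. So (2) and (3) give $L(\tau)$ and $C(\tau)$. In oriented coordinates $u_1,\dots,u_n$ on $B$, expansion along the first column shows that the local degree of $g$ at $\tau$ is

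$$\operatorname{sign}\det\Bigl(f,\frac{\partial f}{\partial u_1},\dots,\frac{\partial f}{\partial u_n}\Bigr)=\pm(-1)^{i+1}\operatorname{sign}\det(\nabla f_j)_{j\ne i}=\pm(-1)^{i+1}\epsilon(\tau).$$

In summary:

| $g(\tau)$ | $L(\tau)$ | $C(\tau)$ | local degree |
|---|---|---|---|
| $-e_i$ | $\ell$ | $\partial_i^0x$ | $(-1)^i\epsilon(\tau)$ |
| $+e_i$ | $\ell+1$ | $\partial_i^1x$ | $-(-1)^i\epsilon(\tau)$ |

The same table holds for $D'$, with the last column negated. Over each point the local degrees sum to $d$. Hence the signed number of crossings of $D$, minus that of $D'$, is $(-1)^id$ over $-e_i$ and $-(-1)^id$ over $+e_i$. Therefore

$$W(D,L,C)-W(D',L',C')=d\sum_{i=1}^{n+1}(-1)^i\bigl(T^{-\ell}\phi(\partial_i^0x)-T^{-\ell-1}\phi(\partial_i^1x)\bigr),$$

which is (1). ∎

*Proof of the Theorem.* An isotopy of $M$ preserves all the data. By the Proposition, a move preserves the existence of a numbering. Since $\delta\phi=0$, it also matches the colourings weight for weight, so $\Phi(D,L)=\Phi(D',L')$.

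In (a), $L'$ agrees with $L$ outside $B$, so it too vanishes at infinity. The theorems of Reidemeister and Roseman finish the proof.

In (b), two numberings of one diagram differ by a constant $m$, because $M$ is connected. Adding $m$ to $L$ multiplies every weight by $T^{-m}$. ∎

**Example.** Take $n=2$, $\ell=-1$ and the triple $(x,y,z)$. The right side of (1) is

$$d\,\bigl(\phi(y,z)+T\phi(x,z)+\phi(x*z,y*z)-T\phi(x,y)-\phi(x*y,z)-T\phi(y,z)\bigr).$$

With $d=\pm1$, these are the six crossings of the one third move computed in [CES]. The proof shows that every other second or third move gives the same expression up to a power of $T$ and the value of $d$, which we never need to know.
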